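\documentclass[a4paper, 11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{bm, mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\lrangle}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{On the regularity of admissible $D$-modules \\ via reduction modulo $p$}
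\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
	Let $Z$ be a spherical homogeneous variety under a connected reductive group $G$, and let $K \subset G$ be a spherical subgroup. Using the horocycle transform, W.-W.\ Li proved that the $K$-admissible $D$-modules on $Z$ are regular holonomic. We give a short proof that works directly from the definition of regularity. A computation of the Liouville form along arcs yields holonomicity, together with a polynomial relation between symbols. Modulo a large prime, this relation becomes an ordinary differential equation of Fuchs type. No derived category is used, nor any theorem on the preservation of regularity.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a connected reductive group. Characters, relative characters and generalized matrix coefficients of representations of real groups all satisfy differential equations of the same shape: they live on a spherical $G$-variety $Z$, and they are finite under the center $\mathcal{Z}(\mathfrak{g})$ of $U(\mathfrak{g})$ and under the Lie algebra of a spherical subgroup $K$. Ginzburg \cite{Gin89} proved that such systems are regular holonomic when $K$ is symmetric and $Z = K \backslash G$. Li \cite[Theorem 5.6 and Corollary 5.7]{Li22} extended this to all \emph{$K$-admissible} modules, for arbitrary spherical $K$ and spherical homogeneous $Z$. His later work on derived localization \cite{LiHL} rests on this theorem.

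Both proofs go through the horocycle transform, as in the theory of character sheaves \cite{MV88}. The purpose of this article is to give an elementary proof.

\subsection*{Main results}
Let $Z$ be a smooth spherical $G$-variety and $K \subset G$ a spherical subgroup. Consider the following conditions on a $\mathscr{D}_Z$-module $\mathcal{M}$.
\begin{itemize}
	\item[(A)] $\mathcal{M}$ is generated by a finite-dimensional subspace $E \subset \Gamma(Z, \mathcal{M})$ which is stable under $\mathfrak{k}$ and $\mathcal{Z}(\mathfrak{g})$.
	\item[(B)] The nilpotent elements of $\mathfrak{k}$ act nilpotently on this subspace $E$.
\end{itemize}
We show that (A) implies holonomicity (Theorem \ref{thm:holonomic}), and that (A) and (B) together imply regularity (Theorem \ref{thm:regular}). Every $K$-admissible module satisfies both conditions, so Li's theorem follows in full (Corollary \ref{cor:Li}). Neither the homogeneity of $Z$ nor an action of the group $K$ on $\mathcal{M}$ is needed.

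The proof has three steps.
\begin{enumerate}
	\item By sphericity, an arc in $Z$ is the translate of a constant arc by elements of a Borel subgroup and of $K$. Along the relevant arcs in $T^* Z$, the Liouville form is therefore a combination of logarithmic derivatives of characters, and has at most a simple pole. Holonomicity follows at once.
	\item Take a curve in $Z$, with parameter $t$ at a puncture. The Nullstellensatz converts the first step into a polynomial equation for the symbol of $t \partial_t$, whose leading coefficient equals $1$ at $t = 0$.
	\item In characteristic zero, a relation between symbols says nothing about terms of lower order. In characteristic $p$, the ring of symbols maps to the center of the ring of differential operators, so the relation lifts exactly. The result is an equation of Fuchs type, and Fuchs' criterion can be checked modulo $p$.
\end{enumerate}

Let us compare this with \cite{Li22}.
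\begin{itemize}
	\item Holonomicity is obtained there from the Springer resolution and two applications of Ginzburg's isotropy criterion for nilpotent orbits. Here it comes from the same lemma as regularity.
	\item Regularity is obtained there from the horocycle transform on monodromic derived categories, the splitting of the Springer sheaf, the finiteness of the torus action on the transform \cite{Gin93}, the regularity of monodromic modules on varieties with finitely many orbits, and the preservation of regularity by direct and inverse images. None of these results is used here.
	\item We use the finiteness of Borel orbits, Chevalley's restriction theorem, the central elements $v^p - v^{[p]}$ in characteristic $p$, and standard commutative algebra.
\end{itemize}

Several ideas are borrowed. Proving regularity by reduction modulo $p$ is the method of Katz \cite[\S 13]{Ka70}, who treated connections with nilpotent $p$-curvature; see also Honda \cite{Ho81}, and Etingof--Varchenko \cite{EV24} for applications to connections from Lie theory. Our $p$-curvatures need not be nilpotent. Logarithmic poles of the Liouville form on $p$-supports appear in the work of Kontsevich \cite{Ko09} and Bitoun \cite{Bi19}. The compatibility of $p$-centers with moment maps is a basic tool in \cite{BMR08}. Finally, the finiteness of $K$-orbits on the flag variety was used to bound characteristic varieties in \cite{AGM16} and \cite[\S 3]{Li22}; Lemma \ref{lem:arcs} refines that idea by allowing covectors that are not nilpotent.

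\subsection*{Applications}
The principal examples of \cite{Li22} can be fed directly into Theorem \ref{thm:regular}. For a $\mathcal{Z}(\mathfrak{g})$-finite distribution $u$ on which $\mathfrak{k}$ acts by a reductive character, such as a relative character with reductive twists, take $E = \mathcal{Z}(\mathfrak{g}) u$. For the localization $\mathscr{D}_Z \otimes_{U(\mathfrak{g})} V$ of a Harish-Chandra module, take $E = 1 \otimes V_0$, where $V_0$ is a finite-dimensional generating subspace stable under $K$ and $\mathcal{Z}(\mathfrak{g})$. The modules generated by $K$-finite generalized matrix coefficients are subquotients of localizations.

\subsection*{Structure of this article}
The definitions are recalled in \S\ref{sec:admissible}. The first two steps above occupy \S\ref{sec:arcs}. In \S\ref{sec:modp} we review the required facts in characteristic $p$, and \S\ref{sec:regularity} completes the proof.

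\subsection*{Conventions}
\begin{itemize}
	\item The ground field $\Bbbk$ is algebraically closed of characteristic zero. As in \cite{Li22}, assertions over $\mathbb{R}$ refer to the complexification.
	\item Groups act on the right of varieties, Lie algebras are denoted by Gothic letters, and $R_u$ is the unipotent radical. An element of $\Lie H$ is \emph{nilpotent} if it acts nilpotently in every finite-dimensional algebraic representation of $H$.
	\item All $\mathscr{D}_Z$-modules are quasi-coherent left modules, and $D_Z := \Gamma(Z, \mathscr{D}_Z)$. The algebra $U(\mathfrak{g})$ acts on them through $U(\mathfrak{g}) \to D_Z$.
	\item Throughout, $Z$ is a smooth spherical $G$-variety and $K \subset G$ is a spherical subgroup. We use this only through the theorem of Brion and Vinberg \cite{Br86, Vi86}: each Borel subgroup has finitely many orbits on $Z$, and $K$ has finitely many orbits on the flag variety. All hypotheses pass to $K^\circ$, so we assume $K$ connected.
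\end{itemize}

\section{Admissible and regular \texorpdfstring{$\mathscr{D}$}{D}-modules}\label{sec:admissible}

For a connected subgroup $H \subset G$, put
\[ \mathfrak{h}_0 := \Lie R_u(H) + [\mathfrak{h}, \mathfrak{h}]. \]
By Levi decomposition, $\mathfrak{h}_0$ is the span of the nilpotent elements of $\mathfrak{h}$, and $\mathfrak{h}/\mathfrak{h}_0$ is the Lie algebra of the largest quotient torus of $H$. A character of $\mathfrak{h}$ is \emph{reductive} if it vanishes on $\Lie R_u(H)$, or equivalently on $\mathfrak{h}_0$.

Let $\chi$ be a character of $\mathfrak{k}$. A $(K, \chi)$-\emph{monodromic structure} on a $\mathscr{D}_Z$-module is a $K$-equivariant structure on the underlying quasi-coherent sheaf, compatible with the $K$-action on $\mathscr{D}_Z$, such that the two resulting actions of each $v \in \mathfrak{k}$ differ by the scalar $\chi(v)$.

\begin{definition}[{\cite[Definitions 3.1 and 5.3]{Li22}}]
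	Let $M$ be a finitely generated $D_Z$-module on which $\mathcal{Z}(\mathfrak{g})$ acts locally finitely, and let $\mathcal{M} = \mathscr{D}_Z \cdot M$ be the $\mathscr{D}_Z$-module it generates. One calls $M$
	\begin{itemize}
		\item \emph{$\mathfrak{k}$-admissible} if $\mathfrak{k}$ acts locally finitely on $M$;
		\item \emph{$K$-admissible} if $\mathcal{M}$ has a $(K, \chi)$-monodromic structure with $\chi$ reductive.
	\end{itemize}
\end{definition}

\begin{lemma}\label{lem:AB}
	If $M$ is $\mathfrak{k}$-admissible, then $\mathcal{M}$ satisfies \textup{(A)}. If $M$ is $K$-admissible, then $\mathcal{M}$ satisfies \textup{(A)} and \textup{(B)}.
\end{lemma}
\begin{proof}
	Let $E_0 \subset \Gamma(Z, \mathcal{M})$ be the image of a finite-dimensional $\mathcal{Z}(\mathfrak{g})$-stable subspace generating $M$, and put $E := U(\mathfrak{k}) E_0$. This settles the first case. In the second case, $\Gamma(Z, \mathcal{M})$ is a union of finite-dimensional algebraic representations of $K$, as for any equivariant quasi-coherent sheaf. On each of them $\mathfrak{k}$ acts by the differential of the representation, shifted by a character that vanishes on nilpotent elements. Hence $E$ is finite-dimensional and (B) holds.
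\end{proof}

We take the usual definition of regularity \cite[\S\S 5.1, 5.3, 6.1]{HTT08}. By \cite[Theorem 3.4.2]{HTT08}, each composition factor of a holonomic $\mathscr{D}_Z$-module is the minimal extension of an integrable connection $\mathcal{N}$ on a smooth locally closed subvariety $Y \subset Z$. The module is \emph{regular} if these connections are regular, that is, if their pullbacks to all smooth curves have regular singularities. Concretely, it suffices to verify the following.
\begin{itemize}
	\item[(R)] Let $C \subset Y$ be an irreducible curve with function field $F$, and let $V$ be the fiber of $\mathcal{N}$ at the generic point of $C$. Let $\mathfrak{o}_F$ be the valuation ring of a place of $F$ over $\Bbbk$, with uniformizer $t$. Then $V$ contains an $\mathfrak{o}_F$-lattice stable under $t \frac{\dd}{\dd t}$.
\end{itemize}
Indeed, a non-constant morphism from a curve to $Y$ dominates such a $C$, and a stable lattice generates a stable lattice over any finite extension of $F$.

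\section{The Liouville form along arcs: holonomicity}\label{sec:arcs}

Let $\bm{\mu}: T^* Z \to \mathfrak{g}^*$ be the moment map; through it we regard elements of $\Sym(\mathfrak{g})$ as functions on $T^* Z$. Fix finitely many $z_i \in \mathcal{Z}(\mathfrak{g})$ of positive degree whose symbols $f_i$ generate $\Sym(\mathfrak{g})^G$. Let
\[ A \subset \Sym(\mathfrak{g}) \]
be the subalgebra generated by $\mathfrak{k}$ and the $f_i$.

Let $\Omega = \bigcup_{e \geq 1} \Bbbk(\!(s^{1/e})\!)$ be the algebraically closed field of Puiseux series, with valuation ring $\mathfrak{o}$ and derivation $\delta := s \frac{\dd}{\dd s}$. Note that $\delta u / u \in \mathfrak{o}$ for all $u \in \Omega^\times$. An $\Omega$-point $\gamma$ of a $\Bbbk$-variety has a velocity $\dot{\gamma}$, namely the tangent vector $f \mapsto \delta(f(\gamma))$ at $\gamma$. If $\xi \in (T^* Z)(\Omega)$ has base point $\gamma \in Z(\Omega)$, then $\lrangle{\xi, \dot{\gamma}}$ is the value of the Liouville form on $\dot{\xi}$.

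\begin{lemma}\label{lem:arcs}
	Let $\xi \in (T^* Z)(\Omega)$ have base point $\gamma$. Suppose that $v(\xi) = 0$ for all $v \in \mathfrak{k}_0$, and $a(\xi) \in \mathfrak{o}$ for all $a \in A$. Then $\lrangle{\xi, \dot{\gamma}} \in \mathfrak{o}$.
\end{lemma}
\begin{proof}
	Identify $\mathfrak{g}^*$ with $\mathfrak{g}$ by an invariant form. Then $\bm{\mu}(\xi)$ lies in some Borel subalgebra over $\Omega$, so as a linear form it vanishes on the nilpotent elements of that subalgebra. The flag variety is a finite union of $K$-orbits, thus each of its $\Omega$-points is a $K(\Omega)$-translate of a $\Bbbk$-point. We can therefore write
	\[ \xi = \xi' k, \quad k \in K(\Omega), \]
	where $\bm{\mu}(\xi')$ vanishes on $\mathfrak{b}_0$ for a Borel subgroup $B$ defined over $\Bbbk$. Likewise, $Z$ is a finite union of $B$-orbits, so the base point of $\xi'$ equals $\gamma_0 b$ with $\gamma_0 \in Z(\Bbbk)$ and $b \in B(\Omega)$. Since $\dot{\gamma}_0 = 0$, the Leibniz rule applied to $\gamma = \gamma_0 b k$ gives
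	\begin{equation}\label{eqn:Leibniz}
		\lrangle{\xi, \dot{\gamma}} = \lrangle{\bm{\mu}(\xi'), b^{-1} \dot{b}} + \lrangle{\bm{\mu}(\xi), k^{-1} \dot{k}}.
	\end{equation}

	Each summand has the form $\lrangle{\nu, h^{-1} \dot{h}}$, where $h \in H(\Omega)$ for $H = B$ or $K$, and $\nu(\mathfrak{h}_0) = 0$. We claim that $\nu(\mathfrak{h}) \subset \mathfrak{o}$. For $K$ this is part of the hypothesis. For $B$, take a maximal torus $T \subset B$ over $\Bbbk$, and let $\lambda$ agree with $\nu$ on $\mathfrak{t}$ and vanish on all root spaces. As $\lambda$ lies in the closure of the $T$-orbit of $\nu = \bm{\mu}(\xi')$, we have $f_i(\lambda) = f_i(\xi') = f_i(\xi) \in \mathfrak{o}$. By Chevalley's restriction theorem, $\Sym(\mathfrak{t})$ is integral over the algebra generated by the restrictions of the $f_i$. Hence $\lambda(\mathfrak{t}) \subset \mathfrak{o}$, proving the claim.

	In both cases we may thus write $\nu|_{\mathfrak{h}} = \sum_j c_j \dd\chi_j$ with $c_j \in \mathfrak{o}$ and algebraic characters $\chi_j$ of $H$. Consequently
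	\[ \lrangle{\nu, h^{-1} \dot{h}} = \sum_j c_j \frac{\delta(\chi_j(h))}{\chi_j(h)} \in \mathfrak{o}, \]
	and we conclude by \eqref{eqn:Leibniz}.
\end{proof}

\begin{theorem}[Cf.\ {\cite[Corollary 3.9]{Li22}}]\label{thm:holonomic}
	Every $\mathscr{D}_Z$-module $\mathcal{M}$ satisfying \textup{(A)} is holonomic.
\end{theorem}
\begin{proof}
	Give $\mathcal{M}$ the good filtration generated by $E$ in degree zero. Since $\mathfrak{k}$ and the $z_i$ preserve $E$, their symbols annihilate $\gr \mathcal{M}$. Thus $\mathfrak{k}$ and the $f_i$ vanish on the characteristic variety $\mathrm{Ch}(\mathcal{M})$.

	Let $\xi$ be a $\Bbbk[\![s]\!]$-point of $\mathrm{Ch}(\mathcal{M})$, with base point $\gamma$. As $\mathrm{Ch}(\mathcal{M})$ is conic, Lemma \ref{lem:arcs} applies to $s^{-r} \xi$ for all $r$, which forces $\lrangle{\xi, \dot{\gamma}} = 0$. Every tangent vector at a smooth point of $\mathrm{Ch}(\mathcal{M})$ extends to such an arc. Hence the Liouville form vanishes on the smooth locus of $\mathrm{Ch}(\mathcal{M})$, and so does its differential, the symplectic form. Therefore $\dim \mathrm{Ch}(\mathcal{M}) \leq \dim Z$.
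\end{proof}

Next we express Lemma \ref{lem:arcs} as a polynomial identity, so that it can be reduced modulo $p$. By a \emph{chart} we mean an affine open subset $X \subset Z$ with \'etale coordinates
\[ x_1 = t, \; x_2, \; \ldots, \; x_n, \]
such that $t$ is invertible on $X$. Let $\partial_1, \ldots, \partial_n$ be the dual vector fields. Put $\theta := t \partial_1$ and denote its symbol by $\sigma \in \mathscr{O}(T^* X)$. A polynomial in two variables $t, y$ over a commutative ring will be called \emph{Fuchsian} if its leading coefficient with respect to $y$ is congruent to $1$ modulo $t$.

\begin{lemma}\label{lem:relation}
	For every chart $X$ there is a Fuchsian polynomial $\Phi \in A[t, y]$ such that $\Phi(t, \sigma)$ belongs to the ideal $J \subset \mathscr{O}(T^* X)$ generated by $\mathfrak{k}_0$ and $x_2, \ldots, x_n$.
\end{lemma}
\begin{proof}
	Let $\Sigma \subset T^* X$ be the locus where $J$ vanishes and $\sigma \neq 0$. The substitution $u \mapsto \sigma^{-1}$ defines a morphism $\phi: \Sigma \to \Spec A[t, u]$. We claim that the closure of $\phi(\Sigma)$ does not meet $\{t = u = 0\}$.

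	Suppose that they have a closed point in common. Since $\phi(\Sigma)$ is constructible and does not contain this point, there is an irreducible curve through it whose generic point lies in $\phi(\Sigma)$. Lift this generic point to $\Sigma$ over a finite extension of the function field, and complete at a place above the given point. We obtain $\xi \in \Sigma(\Bbbk(\!(s)\!))$ such that $a(\xi) \in \mathfrak{o}$ for all $a \in A$, whereas $t(\xi)$ and $\sigma(\xi)^{-1}$ are nonzero series of positive order. The coordinates $x_2, \ldots, x_n$ vanish on the base point $\gamma$, so
	\[ \lrangle{\xi, \dot{\gamma}} = \frac{\delta(t(\xi))}{t(\xi)} \cdot \sigma(\xi). \]
	The first factor is a unit of $\mathfrak{o}$ and the second has a pole. This contradicts Lemma \ref{lem:arcs}.

	By the Nullstellensatz, some $P \in A[t, u]$ with $P(0, 0) = 1$ vanishes on $\phi(\Sigma)$. For $r > \deg_u P$, the polynomial $y^r P(t, y^{-1})$ is Fuchsian and divisible by $y$. Its value at $y = \sigma$ thus vanishes on the entire zero locus of $J$. Take $\Phi$ to be a sufficiently high power of it.
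\end{proof}

\section{Review of reduction modulo \texorpdfstring{$p$}{p}}\label{sec:modp}

Fix a chart $X$, a maximal torus $T \subset G$ with Weyl group $W$, and a faithful representation of $G$. These data, along with $K$, the $G$-variety $Z$ and the $z_i$, descend to a finitely generated subring $R \subset \Bbbk$. We arrange that the models are smooth, that $G_R$ is split reductive with maximal torus $T_R$, and that the coordinates are \'etale over $R$. The phrase \emph{for large $R$} will mean: for every finitely generated subring of $\Bbbk$ containing a suitable finite set.

Every such $R$ has a homomorphism to $\kappa := \overline{\mathbb{F}}_p$ for some prime $p$. The statements below hold for all these homomorphisms, and the subscript $\kappa$ denotes base change from $R$. Put
\[ D_R := \bigoplus_{\alpha \in \mathbb{Z}_{\geq 0}^n} \mathscr{O}(X_R) \partial^\alpha \subset D_X . \]
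Then $D_\kappa = D_R \otimes_R \kappa$ is the ring of crystalline differential operators on $X_\kappa$.

For a vector field $v$ on $X_\kappa$, let $v^{[p]}$ be its $p$-th iterate as a derivation. For $v \in \mathfrak{g}_\kappa$, let $v^{[p]} \in \mathfrak{g}_\kappa$ be its $p$-th power in the faithful representation. This operation preserves $\mathfrak{k}_\kappa$, and commutes with the map from $\mathfrak{g}_\kappa$ to vector fields. We need the following classical fact; see \cite[\S 1.3]{BMR08} and \cite[\S 2]{Ja98}. There are ring homomorphisms \emph{with central image}
\[ \psi: \mathscr{O}(T^* X_\kappa) \to D_\kappa, \qquad \psi: \Sym(\mathfrak{g}_\kappa) \to U(\mathfrak{g}_\kappa), \]
given by $f \mapsto f^p$ in degree zero and by $v \mapsto v^p - v^{[p]}$ in degree one. One sees on generators that the second is $G(\kappa)$-equivariant, and that the two are intertwined by $\bm{\mu}^*$ and $U(\mathfrak{g}_\kappa) \to D_\kappa$. Note also that $\theta^{[p]} = \theta$, so $\psi(\sigma) = \theta^p - \theta$.

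The next two lemmas are well known. We include their proofs, which are short.

\begin{lemma}[Cf.\ \cite{Ve72}]\label{lem:center}
	For large $R$, the $z_i$ generate the $\kappa$-algebra $U(\mathfrak{g}_\kappa)^{G(\kappa)}$.
\end{lemma}
\begin{proof}
	Invert $2|W|$ in $R$, so that taking $W$-invariants in $\Sym(\mathfrak{t}_R)$ commutes with base change. The algebra $\Sym(\mathfrak{t}_R)^W$ has finitely many generators, and by Chevalley's theorem each is a polynomial over $\Bbbk$ in the restrictions of the $f_i$. After adjoining the coefficients to $R$, these restrictions generate $\Sym(\mathfrak{t}_\kappa)^W$.

	As $p \neq 2$, some $\lambda \in \mathfrak{t}_\kappa^*$ is nonzero on every coroot. The action map $\mathfrak{t}_\kappa^* \times G_\kappa \to \mathfrak{g}_\kappa^*$ is submersive at $(\lambda, 1)$, hence dominant. Thus $\Sym(\mathfrak{g}_\kappa)^{G(\kappa)}$ embeds into $\Sym(\mathfrak{t}_\kappa)^W$ by restriction, and is therefore generated by the $f_i$. The assertion follows by taking symbols and using induction on the degree.
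\end{proof}

\begin{lemma}[Fuchs' criterion]\label{lem:Fuchs}
	Consider a $\kappa(\!(t)\!)$-vector space with an additive operator $\theta$ satisfying $\theta(fw) = t f' w + f \theta w$. Suppose that $w, \theta w, \ldots, \theta^{d-1} w$ are linearly independent and that $\theta^d w = \sum_{j < d} c_j \theta^j w$. If $w$ is annihilated by an operator
	\begin{equation}\label{eqn:Fuchs}
		L = \sum_{i=0}^r b_i(t) \theta^i, \qquad b_i \in \kappa[t], \quad b_r(0) = 1,
	\end{equation}
	then all $c_j$ lie in $\kappa[\![t]\!]$.
\end{lemma}
\begin{proof}
	The module $\Lambda := \sum_{i < r} \kappa[\![t]\!] \theta^i w$ is $\theta$-stable and contains every $\theta^i w$, so it is free of rank $d$. Since $t\Lambda$ is $\theta$-stable too, $\theta$ induces a linear endomorphism of the $d$-dimensional $\kappa$-vector space $\Lambda / t\Lambda$, with $w$ as a cyclic vector. Hence $w, \ldots, \theta^{d-1} w$ form a basis of $\Lambda / t\Lambda$. By Nakayama's lemma they form a basis of $\Lambda$, which contains $\theta^d w$.
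\end{proof}

\section{\texorpdfstring{$K$}{K}-admissible modules: regularity}\label{sec:regularity}

Let $\mathcal{M}$ satisfy (A) and (B), and let $X$ be a chart. Fix a basis of $E$, let $E_R \subset \Gamma(X, \mathcal{M})$ be the $R$-span of its restriction to $X$, and put $M_R := D_R E_R$.

\begin{proposition}\label{prop:operator}
	For large $R$, there is an operator $L \in D_\kappa$ of the form \eqref{eqn:Fuchs} such that
	\[ L Q \subset x_2^p Q + \cdots + x_n^p Q \]
	for every subquotient $Q$ of the $D_\kappa$-module $M_\kappa$.
\end{proposition}
\begin{proof}
	Choose a basis $(v_j)$ of $\mathfrak{k}_0$ consisting of nilpotent elements. By (B), there is an integer $q$ such that every $v_j^q$ vanishes both on $E$ and in the faithful representation of $G$. Take $R$ so large that
	\begin{itemize}
		\item Lemma \ref{lem:center} holds, $q!$ is invertible in $R$, and $v_j \in \mathfrak{k}_R$;
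		\item $E_R$ is stable under $\mathfrak{k}_R$ and the $z_i$;
		\item the coefficients of the $\Phi$ from Lemma \ref{lem:relation} are polynomials over $R$ in $\mathfrak{k}_R$ and the $f_i$, and $\Phi(t, \sigma)$ lies in the ideal of $\mathscr{O}(T^* X_R)$ generated by the $v_j$ and $x_2, \ldots, x_n$.
	\end{itemize}

	Let $A' \subset \Sym(\mathfrak{g}_\kappa)$ be the subalgebra generated by $\mathfrak{k}_\kappa$ and the $f_i$, and let $E'$ be the image of $E_\kappa$ in $M_\kappa$. We have $\psi(\mathfrak{k}_\kappa) \subset U(\mathfrak{k}_\kappa)$, and each $\psi(f_i)$, being $G(\kappa)$-invariant, is a polynomial in the generators from Lemma \ref{lem:center}. Hence $\psi(A')$ preserves the finite-dimensional space $E'$. As $\kappa$ is perfect, the ideal
	\[ I := \ker\left( \psi: A' \to \End_\kappa(E') \right) \]
	has finite codimension in $A'$. It contains the $v_j$, because $p > q$ gives $v_j^{[p]} = 0$ and $v_j^p E' = 0$. Moreover $\psi(I)$ annihilates all of $M_\kappa$, since it is central in $D_\kappa$ and $E'$ generates $M_\kappa$.

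	Let $\Psi \in \kappa[t, y]$ be the determinant of multiplication by $\Phi$ on the free $\kappa[t, y]$-module $(A'/I)[t, y]$. It is Fuchsian because $\Phi$ is. By Cayley--Hamilton it is a multiple of $\Phi$ in $(A'/I)[t, y]$. It follows that
	\begin{equation}\label{eqn:ideal}
		\Psi(t, \sigma) \in (I, x_2, \ldots, x_n) \subset \mathscr{O}(T^* X_\kappa).
	\end{equation}
	Write $\Psi = \sum_i \beta_i(t) y^i$ and put
	\[ L := \psi(\Psi(t, \sigma)) = \sum_i \beta_i(t)^p (\theta^p - \theta)^i . \]
	This operator has the form \eqref{eqn:Fuchs}. Applying the ring homomorphism $\psi$ to \eqref{eqn:ideal} gives $L \in \psi(I) D_\kappa + \sum_{j \geq 2} x_j^p D_\kappa$. Since $\psi(I)$ annihilates $Q$, we are done.
\end{proof}

\begin{theorem}\label{thm:regular}
	Let $Z$ be a smooth spherical $G$-variety and $K \subset G$ a spherical subgroup. Every $\mathscr{D}_Z$-module $\mathcal{M}$ satisfying \textup{(A)} and \textup{(B)} is regular holonomic.
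\end{theorem}
\begin{proof}
	Holonomicity is Theorem \ref{thm:holonomic}. Let $\mathcal{S}$ be a composition factor of $\mathcal{M}$, the minimal extension of a connection $\mathcal{N}$ on $Y \subset Z$, and put $m := \dim Y$. Take $C$, $F$, $V$, $\mathfrak{o}_F$ and $t$ as in (R), and let $\theta$ denote the action of $t \frac{\dd}{\dd t}$ on $V$. For a nonzero $w \in V$, consider the first linear relation among its iterates,
	\begin{equation}\label{eqn:minimal}
		\theta^d w = \sum_{j < d} c_j \theta^j w, \qquad c_j \in F \subset \Bbbk(\!(t)\!).
	\end{equation}
	It suffices to prove that no $c_j$ has a pole. Indeed, $\sum_{j < d} \mathfrak{o}_F \theta^j w$ is then $\theta$-stable, and the sum of these modules over a basis of $V$ is the required lattice.

	\smallskip\noindent\emph{Step 1: coordinates.}
	Around a general point of $C$, choose a chart $X$ whose first coordinate extends $t$, and in which
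	\[ Y \cap X = \{ x_{m+1} = \cdots = x_n = 0 \}, \qquad C \cap X = \{ x_2 = \cdots = x_n = 0 \}. \]
	The operator $\theta$ on $V$ is then induced by $t \partial_1$. After shrinking $X$ around the generic point of $C$, the module $N := \Gamma(Y \cap X, \mathcal{N})$ has a basis $(e_i)$ over $\mathscr{O}(Y \cap X)$ whose first $d$ members lift $w, \ldots, \theta^{d-1} w$. As $Y \cap X$ is closed in $X$, the minimal extension is given on $X$ by the standard formula
	\[ \Gamma(X, \mathcal{S}) = \bigoplus_\alpha \partial^\alpha N, \]
	where $\partial^\alpha$ runs over the monomials in $\partial_{m+1}, \ldots, \partial_n$. Here $x_{m+1}, \ldots, x_n$ annihilate $N$, and $\partial_1, \ldots, \partial_m$ act on $N$ through the connection.

	\smallskip\noindent\emph{Step 2: the choice of $R$.}
	Define $Y_R, C_R \subset X_R$ by the same equations. They are smooth over $R$, so their coordinate rings embed into those of $Y \cap X$ and $C \cap X$. Write $\Gamma(X, \mathcal{S})$ as a quotient of a submodule $M' \subset \Gamma(X, \mathcal{M})$, and lift each $e_i$ to $\tilde{e}_i \in M'$. Take $R$ so large that Proposition \ref{prop:operator} holds, and that
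	\begin{enumerate}
		\item[(i)] $N_R := \bigoplus_i \mathscr{O}(Y_R) e_i$ is stable under $\partial_1, \ldots, \partial_m$;
		\item[(ii)] $M'_R := \sum_i D_R \tilde{e}_i$ is contained in $M_R$;
		\item[(iii)] Laurent expansion maps $\mathscr{O}(C_R)$ into $R(\!(t)\!)$, and the lowest coefficient of each nonzero $c_j$ is a unit of $R$.
	\end{enumerate}
	For the first part of (iii), descend to $R$ the given point of the smooth projective model of $C$, together with a neighborhood on which $t$ is \'etale; the completion along that point is $R[\![t]\!]$.

	Finally, invert one more element of $R$ so that $M_R / M'_R$ becomes flat. This is possible by generic freeness \cite[Lemme 6.9.2]{EGA}: a finite module over a finitely generated $R$-algebra becomes $R$-free after inverting a nonzero element of $R$. We apply it to the $\mathscr{O}(T^* X_R)$-module $\gr(M_R / M'_R)$, for any good filtration.

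	\smallskip\noindent\emph{Step 3: reduction.}
	Choose a homomorphism $R \to \kappa$. By flatness, $M'_\kappa$ embeds into $M_\kappa$. By (i), $M'_R$ surjects onto $D_R N_R = \bigoplus_\alpha \partial^\alpha N_R$. Therefore
	\[ Q := \bigoplus_\alpha \partial^\alpha N_\kappa \]
	is a subquotient of $M_\kappa$. Let $L$ be the operator from Proposition \ref{prop:operator}. For $j > m$, the central element $x_j^p$ annihilates $N_\kappa$, hence all of $Q$. Thus $LQ \subset \sum_{j=2}^m x_j^p Q$. The operators $L$ and $x_2, \ldots, x_m$ preserve each summand of $Q$, so
	\[ L N_\kappa \subset (x_2, \ldots, x_m) N_\kappa . \]

	In other words, $L$ annihilates the reduction of $V_R := N_R / (x_2, \ldots, x_m) N_R$. Now $V_R$ is a $\theta$-stable free $\mathscr{O}(C_R)$-submodule of $V$, with a basis beginning with $w, \ldots, \theta^{d-1} w$; in particular $c_j \in \mathscr{O}(C_R)$. Extend scalars along the homomorphism
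	\[ \mathscr{O}(C_R) \to R(\!(t)\!) \to \kappa(\!(t)\!), \]
	which commutes with $t \frac{\dd}{\dd t}$. The vectors $w, \ldots, \theta^{d-1} w$ remain independent, the relation \eqref{eqn:minimal} persists, and $Lw = 0$. By Lemma \ref{lem:Fuchs}, the images of the $c_j$ have no pole. By (iii), neither do the $c_j$.
\end{proof}

\begin{corollary}[{Li \cite[Theorem 5.6 and Corollary 5.7]{Li22}}]\label{cor:Li}
	If $Z$ is spherical homogeneous and $K$ is spherical, the $\mathscr{D}_Z$-module generated by any $K$-admissible $D_Z$-module is regular holonomic. In particular, a $D_G$-module that is admissible for a spherical subgroup of $G^{\mathrm{op}} \times G$ is regular holonomic.
\end{corollary}
\begin{proof}
	Combine Lemma \ref{lem:AB} with Theorem \ref{thm:regular}. For the second assertion, note that $G$ is a spherical homogeneous $G^{\mathrm{op}} \times G$-variety by the Bruhat decomposition.
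\end{proof}

\begin{remark}
	If $K$ is reductive, then (B) follows from (A): the nilpotent elements of $\mathfrak{k}$ lie in the semisimple Lie algebra $[\mathfrak{k}, \mathfrak{k}]$, and act nilpotently on every finite-dimensional module. In that case all $\mathfrak{k}$-admissible modules are regular holonomic.

	In general (B) cannot be dropped. Let $G = \mathrm{SL}_2$ act on $Z = \mathbb{P}^1$, and let $K$ be the group of translations, with $\mathfrak{k}$ spanned by $v = \frac{\dd}{\dd x}$. The module $\mathscr{D}_Z / \mathscr{D}_Z (v - 1)$ satisfies (A) and is irregular at infinity. Here $\psi(v) = v^p$ acts as the identity, so the inclusion $v \in I$ in the proof of Proposition \ref{prop:operator} fails. That inclusion is the only place where (B) was used.
\end{remark}

\end{document}
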